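\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\D}[2]{\mathbb{D}(#1\|#2)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bs}{\mathbf{s}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
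\allowdisplaybreaks

\begin{document}
\title{The Exact Cost of Embedding Covert Information in Capacity-Achieving Broadcast Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a discrete memoryless broadcast channel over which a common message is sent to two receivers, while a second message for one receiver is hidden from the other. Arumugam and Bloch found the covert throughput of a class of binary-input channels when the common message has $nC-o(n)$ nats, where $C$ is the common-message capacity. We determine the sizes of the common message, the covert message and the secret key jointly, each to within $o(\sqrt n)$ nats. The result holds for every finite channel with $C>0$, all maximal error probabilities in $(0,1)$ and every positive relative entropy budget, with or without private randomness at the encoder. It gives the exact price that the common message pays for the covert one.
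\end{abstract}

\section{Introduction}
A transmission is covert if an observer cannot tell that it took place. Bash \emph{et al.}~\cite{Bash} discovered that this typically limits $n$ channel uses to $O(\sqrt n)$ bits. For point-to-point channels, the optimal constant was found in~\cite{Wang,Bloch} and the next term in~\cite{Tahmasbi}.

Arumugam and Bloch~\cite{AB} considered a transmitter whose innocent behavior is to broadcast a common message, which the warden also decodes. They obtained the keyless covert throughput when the common rate tends to capacity. Their theorem assumes a binary input, mutually absolutely continuous output distributions, and a warden who limits the common rate and has a unique optimal input distribution. Kibloff, Perlaza and Wang~\cite{KPW} studied embedding in a given code, with a matching converse for a special class of channels. Bounhar, Sarkiss and Wigger~\cite{BSW1,BSW2} found the trade-off between non-covert rate, covert throughput and key throughput in multiple-access models. More recently, Steinberg and Wigger~\cite{SW} treated degraded broadcast channels with an external warden, and Chen and Cao~\cite{CC} studied the second-order detectability of local channel perturbations with random codebooks.

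The characterizations in~\cite{AB,BSW1,BSW2} locate the non-covert message only to within $o(n)$ nats, a tolerance that can exceed the whole covert message. They therefore do not show what embedding costs. The scale on which this cost appears is $\sqrt n$, which is also the scale of the finite-blocklength penalty in channel coding~\cite{PPV}.

We solve the problem on this scale for arbitrary finite alphabets, with none of the assumptions listed above. Theorems~\ref{thm:ach} and~\ref{thm:con} identify all triples $(L,r,k)$ for which $nC+L\sqrt n$ common nats and $r\sqrt n$ covert nats can be sent with $k\sqrt n$ nats of key. The achievability theorem of~\cite{AB} follows as a limiting case. The examples give a closed-form price for binary symmetric channels, show that a third input symbol can make the throughput unbounded, and exhibit keyless embedding on a binary-input channel that fails the condition of~\cite{AB}.

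Our code extends the covert process of~\cite{Bloch,AB}. We borrow channel prefixing and the sum identity from Csisz\'ar and K\"orner~\cite{CK}; sparse auxiliary variables also appear in~\cite{SW}. Perturbing the codeword type by $O(n^{-1/2})$ is an idea from Polyanskiy's treatment of a common message alone~\cite{Pol}. Replacing Fano's inequality by a variance bound follows Augustin's method, as developed by Polyanskiy and Verd\'u~\cite{PV}. A variance of order $n$ would cause an error as large as the covert message, so we prove a bound that scales with the number of altered symbols. A separate argument handles codes that alter many symbols.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:model} describes the model. Section~\ref{sec:pre} defines the region. Section~\ref{sec:main} proves achievability and the converse and gives examples.

\section{Notation}\label{sec:not}
Logarithms are natural and boldface denotes sequences of length $n$. We write $\HH$, $\I$, $\mathbb{D}$ and $\chi_2$ for entropy, mutual information, relative entropy and chi-squared divergence. Further, $\Phi$ is the standard normal distribution function, $e_x$ is the point mass at $x$, and $\ip{\cdot}{\cdot}$ is the Euclidean inner product. The letter $c$ denotes positive constants. A sequence is \emph{negligible} if it is $o(n^{-a})$ for every $a$.

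We use the standard concentration inequalities of~\cite{BLM} and the following two facts.
\begin{itemize}
\item \emph{Hoffman's bound}~\cite{Hoffman}. The distance from a point to a nonempty polyhedron $\{x:Ax\le b\}$ is at most its largest constraint violation, times a constant that depends only on $A$.
\item \emph{Quantile bound.} If $\Sigma$ is a sum of independent, uniformly bounded variables and $q\in(0,1)$ is fixed, then $\Sigma\le\E\Sigma+\sqrt{\Var\Sigma}\,\Phi^{-1}(q)+O(1)$ with probability at least $q$. This follows from the Berry--Esseen theorem when $\Var\Sigma$ is large and from Chebyshev's inequality otherwise.
\end{itemize}

\section{Channel model}\label{sec:model}
Alice transmits to Bob and to the warden Willie over a memoryless channel $W_{YZ|X}$ with finite alphabets $\cX,\cY,\cZ$. Input $x$ produces the laws $P_x$ at Bob and $Q_x$ at Willie. Outputs that no input can produce are deleted. For a distribution $p$ on $\cX$, let $P_p,Q_p$ be the output laws and $I_Y(p),I_Z(p)$ the mutual informations. Boldface subscripts denote product laws, as in $P_\bx=\prod_\ell P_{x_\ell}$. Let
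\[
C=\max_\lambda\min\{I_Y(\lambda),I_Z(\lambda)\},
\]
and let $\Gamma$ be the compact convex set of maximizers. Our only assumption is that $C>0$.

A code has common messages $j\in\{1,\dots,M_2\}$, covert messages $i\in\{1,\dots,M_1\}$, and a key $\kappa\in\{1,\dots,K\}$ known to Alice and Bob. The value $i=0$ means that there is no covert message, in which case Alice sends a fixed innocent word $\bs_j$. For $i\ge1$ she sends a word that depends on $(i,j,\kappa)$ and on private randomness. The encoder is \emph{deterministic} if it uses no such randomness. Bob estimates $(i,j)$ from $(\bY,\kappa)$, and Willie estimates $j$ from $\bZ$.

Fix $\epsilon_Y,\epsilon_Z\in(0,1)$ and $\delta>0$. We impose two requirements.
\begin{itemize}
\item \emph{Maximal error.} For every $(i,j,\kappa)$, including $i=0$, and every word that may be sent for it, Bob errs with probability at most $\epsilon_Y$ and Willie with probability at most $\epsilon_Z$.
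\item \emph{Covertness.} For every $j$, $\D{\widehat Q_j}{Q_{\bs_j}}\le\delta$. Here $\widehat Q_j$ is the law of $\bZ$ given $j$ when the covert message $W_1\ge1$ and the key are uniform and independent.
\end{itemize}
We allow $M_1=0$, in which case covertness is void. A triple $(L,r,k)\in\mathbb{R}\times[0,\infty)^2$ is \emph{achievable} if such codes exist for all large $n$ and satisfy
\[
\liminf\frac{\log M_2-nC}{\sqrt n}\ge L,\qquad
\liminf\frac{\log(1+M_1)}{\sqrt n}\ge r,\qquad
\limsup\frac{\log K}{\sqrt n}\le k.
\]

\section{Preliminaries}\label{sec:pre}
We first describe how Alice alters an innocent word. A \emph{plan} $(\lambda,v,\nu)$ consists of a distribution $\lambda\in\Gamma$, a vector $v\in\mathbb{R}^{\cX}$ with zero sum, and a finitely supported nonnegative measure $\nu$ on pairs $(s,p)$. Here $s\in\cX$, and $p$ is a distribution on $\cX$ with $Q_p\ll Q_s$. Write $\nu_s=\nu(s,\cdot)$. A symbol $s$ is \emph{rare} if $\lambda(s)=0$, and for rare $s$ we require $\nu_s$ to have total mass $v_s$. The atoms $(s,e_s)$ are called \emph{idle}. A plan is \emph{pure} if every $p$ in it is a point mass.

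The intended innocent type is $\lambda+v/\sqrt n$. In about $\nu(s,p)\sqrt n$ positions, Alice replaces $s$ by a sample from $p$.

Let $P_s^\circ=v_s^{-1}\int P_p\,d\nu_s$ if $s$ is rare and $v_s>0$, and let $P^\circ_s=P_s$ otherwise. Define
\begin{gather*}
h_s=\int(Q_p-Q_s)\,d\nu_s,\qquad \chi=\sum_{s,z}\frac{h_s(z)^2}{\lambda(s)Q_s(z)},\\
D_Y=\int\D{P_p}{P_s^\circ}\,d\nu\in[0,\infty],\qquad D_Z=\int\D{Q_p}{Q_s}\,d\nu .
\end{gather*}
We use $0/0=0$, so that $\chi$ is finite exactly when $h_s=0$ for all rare $s$.

Bob is \emph{critical} at $\lambda$ if $I_Y(\lambda)=C$ and $P_\lambda$ has full support. Willie is critical if the same holds for $I_Z$ and $Q_\lambda$. For a critical receiver, define the corresponding column of
\begin{align*}
a_x&=\D{P_x}{P_\lambda}, & b_x&=\D{Q_x}{Q_\lambda},\\
V_Y&=\sum_s\lambda(s)\Var_{P_s}\log\frac{P_s}{P_\lambda}, & V_Z&=\sum_s\lambda(s)\Var_{Q_s}\log\frac{Q_s}{Q_\lambda},\\
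B_Y&=\ip va+\sqrt{V_Y}\,\Phi^{-1}(\epsilon_Y), & B_Z&=\ip vb+\sqrt{V_Z}\,\Phi^{-1}(\epsilon_Z),\\
G_Y&=\int\big(\D{P_p}{P_\lambda}-a_s\big)d\nu, & G_Z&=\sum_s\Big\langle h_s,\log\frac{Q_s}{Q_\lambda}\Big\rangle .
\end{align*}
For a receiver who is not critical, set $B=+\infty$ and $G=0$.

Let $\cR$ be the closure of the set of triples that satisfy, for some plan,
\begin{gather}
\chi\le2\delta,\label{c1}\\
D_Z-k\le r\le D_Y,\label{c2}\\
L\le\min\{B_Y,\;B_Z,\;B_Y+G_Y-r,\;B_Z+G_Z\}.\label{c3}
\end{gather}
Define $\cR_{\rm det}$ in the same way using only pure plans. The first two terms in~\eqref{c3} govern decoding without a covert message, and the last two govern decoding with one.

We use two operations on plans, both of which preserve purity.
\begin{itemize}
\item \emph{Padding} adds idle mass at the rare symbols until $\nu_s$ has mass $v_s$. It leaves $h$, $D_Z$, $G_Y$ and $G_Z$ unchanged. It cannot decrease $D_Y$, because the mean of the $P_p$ minimizes $\int\D{P_p}{\cdot}\,d\nu_s$.
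\item \emph{Thinning} by $\theta\in[0,1]$ replaces $\nu$ by $\theta\nu$ and then pads. It multiplies $\chi$ by $\theta^2$. If $(L,r,k)$ satisfies~\eqref{c2} and~\eqref{c3}, then $(L,\theta r,k)$ does so after thinning.
\end{itemize}

\begin{lemma}\label{lem:geo}
(i) There is $\alpha\in[0,1]$ such that, at every $\lambda\in\Gamma$, Bob is critical if $\alpha>0$, Willie is critical if $\alpha<1$, and $\alpha a_x+(1-\alpha)b_x\le C$ for all $x$. Terms with zero weight are omitted.

(ii) If $\min\{I_Y(\mu),I_Z(\mu)\}\ge C-\eta$, then $\mu$ is within $O(\eta^{1/6})$ of $\Gamma$.
\end{lemma}

\begin{lemma}\label{lem:repair}
Consider a sequence of plans with fixed $\lambda$, in which $v_s\le n$ and $h_s=O(n^{-c})$ for all rare $s$. The measures $\nu_s$ of the rare symbols can be modified so that these $h_s$ vanish, while $D_Y,D_Z,G_Y,G_Z$ change by $o(1)$. Pure plans remain pure.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:geo} and~\ref{app:repair}. We also need a change of measure.

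\begin{lemma}\label{lem:cm}
Let an input $\bX$ produce an output $\bY$ with law $\widehat P\ll R$, and put $F=\log(\widehat P/R)(\bY)$. Suppose that $\PP(\bY\in\cD,\ F\le\E[F|\bx]+\tau\mid\bx)\ge c$ for every $\bx$ in the support of $\bX$. Then
\[
-\log R(\cD)\le\D{\widehat P}{R}+\tau-\log c.
\]
\end{lemma}
\begin{proof}
By Jensen's inequality, $R(\cD)\ge\E[e^{-F}\mathbf 1\{\bY\in\cD\}]\ge c\,\E e^{-\E[F|\bX]-\tau}\ge c\,e^{-\E F-\tau}$.
\end{proof}

Let $R_Y(\by)=\max_PP^{\otimes n}(\by)$, and define $R_Z$ likewise. Each type class has mass at most one, so both measures have total mass $n^{O(1)}$. If $\bx$ has type $\mu$ and $P_\bx(\cD)\ge1-\epsilon_Y$, then
\begin{align}
-\log R_Y(\cD)&\le nI_Y(\mu)+O(\sqrt n),\label{sw1}\\
-\log R_Y(\cD)&\le n\ip\mu a+\Big(n\sum_x\mu(x)\Var_{P_x}\log\frac{P_x}{P_\lambda}\Big)^{1/2}\Phi^{-1}(\epsilon_Y)+o(\sqrt n),\label{sw2}
\end{align}
where~\eqref{sw2} holds for any fixed $\lambda$ at which Bob is critical. These standard bounds follow from Lemma~\ref{lem:cm}. For~\eqref{sw1}, take $R=P_\mu^{\otimes n}$ and use Chebyshev's inequality, the information variance being bounded uniformly in $\mu$. For~\eqref{sw2}, take $R=P_\lambda^{\otimes n}$, use the quantile bound at level $\epsilon_Y+c$, and let $c\to0$. The same bounds hold for Willie.

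\section{Main result}\label{sec:main}
We now show that $\cR$ is exactly the set of achievable triples. Since $k=0$ permits $o(\sqrt n)$ nats of key, we also state when the key can be removed altogether.

\begin{theorem}\label{thm:ach}
Every triple in $\cR$ is achievable. A triple $(L,r,0)\in\cR$ is achievable with $K=1$ in each of the following cases:
\begin{enumerate}
\item[(a)] it satisfies \eqref{c1}--\eqref{c3} for a plan with $D_Z<D_Y$;
\item[(b)] for every $\lambda\in\Gamma$ there is a pair $(s,p)$ with $\lambda(s)>0$ and $\D{P_p}{P_s}>\D{Q_p}{Q_s}$.
\end{enumerate}
The same statements hold for deterministic encoders, with $\cR_{\rm det}$, pure plans and point masses $p$.
\end{theorem}

\begin{proof}
By a diagonal argument, the achievable triples form a closed set, and so do those achievable with $K=1$. Fix a triple and a plan that satisfy \eqref{c1}--\eqref{c3}. If $r=0$, take $M_1=0$ and use only the innocent part of the construction below. Assume from now on that $r>0$.

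After thinning slightly and perturbing the triple, we may assume that all inequalities are strict. In case~(a) this can be done with $k=0$. By enlarging the rare coordinates of $v$ slightly at the expense of another coordinate, and padding, we may also assume that every rare symbol has positive idle mass. We delete the idle atoms of the other symbols, which affect nothing. Set
\[
M_2=\lceil e^{nC+L\sqrt n}\rceil,\quad M_1=\lceil e^{r\sqrt n}\rceil,\quad K=\lceil e^{k\sqrt n}\rceil,\quad N=M_1+\lceil M_1/n^3\rceil,
\]
and let $g=\exp(n^{1/3})$ and $\beta=g^{-1/2}$. Case~(b) is reduced to case~(a) at the end.

\paragraph{Random code generation}
Innocent words have a type $\lambda_n=\lambda+v/\sqrt n+O(1/n)$. Given such a word $\bs$, a random \emph{pattern} $\bU$ is a sequence of independent random distributions on $\cX$, drawn as follows.
\begin{itemize}
\item If $s_\ell=s$ is rare, then $U_\ell=p$ with probability $\nu(s,p)/v_s$.
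\item Otherwise, $U_\ell=p$ with probability $\nu(s,p)/(\lambda(s)\sqrt n)$, and $U_\ell=e_s$ with the remaining probability.
\end{itemize}
The inputs $X_\ell\sim U_\ell$ are then drawn independently. Let $\overline P_\bs$ and $\overline Q_\bs$ be the resulting product output laws.

A possible pair $(\bu,\bx)$ is \emph{typical} if, for each atom $(s,p)$ of $\nu$ and each $x$, the triple $(s,p,x)$ occurs $\sqrt n\,\nu(s,p)p(x)\pm n^{1/3}$ times. By Bernstein's inequality, atypical pairs have negligible probability. A \emph{list} $\cL$ for $\bs$ consists of $N$ independent patterns.

\paragraph{Channel reliability analysis}
Define the test sets
\begin{gather*}
\cA(\bs)=\{P_\bs>gM_2R_Y\},\qquad \cA'(\bs)=\{Q_\bs>gM_2R_Z\},\\
\cA(\bs,\bu)=\{P_\bu>gM_1\max(\overline P_\bs,M_2R_Y)\},\qquad \cA(\bs,\cL)=\bigcup_{\bu\in\cL}\cA(\bs,\bu).
\end{gather*}
The following lemma is proved in Appendix~\ref{app:rel}.

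\begin{lemma}\label{lem:rel}
For large $n$ and all typical $(\bu,\bx)$, both $P_\bs(\cA(\bs))$ and $P_\bx(\cA(\bs,\bu))$ exceed $1-\epsilon_Y+c$, and both $Q_\bs(\cA'(\bs))$ and $Q_\bx(\cA'(\bs))$ exceed $1-\epsilon_Z+c$.
\end{lemma}

Let $\bS$ be uniform on the type class of $\lambda_n$. Its law is at most $n^{O(1)}\lambda_n^{\otimes n}$, and $R_Y,R_Z$ dominate all i.i.d.\ laws. Markov's inequality therefore gives, for all $\bs,\by,\bz$,
\begin{equation}\label{markov}
\begin{gathered}
\PP(\by\in\cA(\bs,\bU))\le\frac1{gM_1},\qquad \PP(\by\in\cA(\bS,\bU))\le\frac{n^{O(1)}}{gM_1M_2},\\
\PP(\by\in\cA(\bS))+\PP(\bz\in\cA'(\bS))\le\frac{n^{O(1)}}{gM_2}.
\end{gathered}
\end{equation}

\paragraph{Channel resolvability analysis}
Consider the average of $Q_\bu$ over $NK$ independent patterns. By the soft-covering lemma~\cite{Cuff}, its expected variational distance from $\overline Q_\bs$ is, for every $\tau$, at most
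\begin{equation}\label{soft}
\PP\big(\log(Q_\bU/\overline Q_\bs)(\bZ)>\tau\big)+\sqrt{e^\tau/(NK)},
\end{equation}
where $\bZ\sim Q_\bU$. The logarithm is a sum of independent bounded terms. Its mean is at most $\sqrt nD_Z+O(1)$, because $\I(U_\ell;Z_\ell)\le\E\,\D{Q_{U_\ell}}{Q_{s_\ell}}$. Its variance is $O(\sqrt n)$, because there are $O(\sqrt n)$ rare positions and every other term has second moment $O(n^{-1/2})$. Take $\tau=\sqrt n(D_Z+r+k)/2$. Since $D_Z<r+k$, Bernstein's inequality shows that~\eqref{soft} is negligible.

\paragraph{Identification of a specific code}
The same innocent codebook must work for every key, so we select the code in stages. First draw $2M_2$ independent copies of $\bS$. Put $\psi_j=P_{\bs_j}+\overline P_{\bs_j}$ and $\psi'_j=Q_{\bs_j}+\overline Q_{\bs_j}$. By~\eqref{markov}, the left side of
\begin{equation}\label{stage1}
\sum_{j'\ne j}\Big(\psi_j(\cA(\bs_{j'}))+\psi'_j(\cA'(\bs_{j'}))+\E_\cL\psi_j(\cA(\bs_{j'},\cL))+\E_\cL\psi_{j'}(\cA(\bs_j,\cL))\Big)\le\beta
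\end{equation}
has mean at most $n^{O(1)}/g$. We can thus fix $M_2$ words that all satisfy~\eqref{stage1}.

Next, independently for each $(j,\kappa)$, draw a list $\cL_{j\kappa}=(\bu_1,\dots,\bu_N)$ for $\bs_j$, conditioned on the event
\begin{equation}\label{stage2}
\sum_{j'\ne j}\psi_{j'}(\cA(\bs_j,\cL_{j\kappa}))+P_{\bs_j}(\cA(\bs_j,\cL_{j\kappa}))+\frac1N\sum_{i\ne i'}P_{\bu_i}(\cA(\bs_j,\bu_{i'}))\le\sqrt\beta .
\end{equation}
By~\eqref{markov} and~\eqref{stage1}, the left side has unconditional mean at most $2\beta$. Hence the event has probability at least $1/2$.

Let $\cF_{j\kappa}=\bigcup_{j'\ne j}\cA(\bs_{j'},\cL_{j'\kappa})$. For fixed $(j,\kappa)$, the variables $\xi_{j'}=\psi_j(\cA(\bs_{j'},\cL_{j'\kappa}))/\sqrt\beta$, $j'\ne j$, are independent. They lie in $[0,1]$ by~\eqref{stage2}, and their total mean is at most $2\sqrt\beta$ by~\eqref{stage1}. Hence $\E\exp(\sum_{j'}\xi_{j'})\le2$, and
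\begin{equation}\label{stage3}
\psi_j(\cF_{j\kappa})\le n^2\sqrt\beta
\end{equation}
except with probability $2e^{-n^2}$.

For $\bu_i\in\cL_{j\kappa}$, call a word $\bx$ \emph{bad} if $(\bu_i,\bx)$ is atypical or if one of
\[
P_\bx(\cF_{j\kappa}),\qquad Q_\bx\Big(\bigcup_{j'\ne j}\cA'(\bs_{j'})\Big),\qquad P_\bx\Big(\bigcup_{i'\ne i}\cA(\bs_j,\bu_{i'})\Big)
\]
exceeds $1/n$. Let $\phi_i$ be the probability that a word drawn from $\bu_i$ is bad. By~\eqref{stage2}, the last of the four causes contributes at most $n\sqrt\beta$ to $N^{-1}\sum_i\phi_i$.

Now fix the other lists so that~\eqref{stage3} holds. For an unconditioned list, the contributions of the first three causes are i.i.d.\ in $i$ and have negligible mean. Conditioning on~\eqref{stage2} at most doubles probabilities. So Hoeffding's inequality gives $N^{-1}\sum_i\phi_i\le2n^{-6}$, except with probability $2\exp(-Nn^{-12})$.

Similarly, changing one pattern changes the variational distance bounded in~\eqref{soft} by at most $1/(NK)$. By McDiarmid's inequality, this distance is at most $n^{-3}$ for the $K$ lists of a given $j$, except with probability $2^K\exp(-NKn^{-6})$.

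There are only $e^{O(n)}$ pairs $(j,\kappa)$, so some choice of lists has all these properties. In each list keep the $M_1$ patterns with the smallest $\phi_i$; these have $\phi_i=O(n^{-3})$. To send $(i,j)$ with key $\kappa$, Alice draws a word from the $i$th retained pattern of $\cL_{j\kappa}$, conditioned on not being bad. For a pure plan this encoder is deterministic.

Bob outputs $(i,j)$ if the retained pattern with index $(i,j)$ is the only one, for his key, whose test set contains $\by$. If no such set contains $\by$, he outputs $(0,j)$ for the unique $j$ with $\by\in\cA(\bs_j)$. Willie outputs the unique $j$ with $\bz\in\cA'(\bs_j)$. All other outcomes count as errors. By \eqref{stage1}--\eqref{stage3} and the definition of bad words, competing test sets add at most $2/n$ to each error probability. Lemma~\ref{lem:rel} now gives the maximal error requirement.

\paragraph{Asymptotic behavior}
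Discarding patterns and bad words moves Willie's output law by $O(n^{-3})$ in variational distance. Thus $\widehat Q_j$ is within $O(n^{-3})$ of $\overline Q_{\bs_j}$, and their entropies differ by $o(1)$. Both laws are carried by the support of $Q_{\bs_j}$, on which $\log Q_{\bs_j}=O(n)$. Since $h_s=0$ for rare $s$, we obtain, uniformly in $j$,
\[
\D{\widehat Q_j}{Q_{\bs_j}}=\sum_{s:\lambda(s)>0}n\lambda_n(s)\,\mathbb{D}\Big(Q_s+\frac{h_s}{\lambda(s)\sqrt n}\Big\|Q_s\Big)+o(1)\longrightarrow\frac\chi2<\delta .
\]

It remains to treat case~(b). By compactness, finitely many pairs $(s,p)$ suffice, and one of them always has $\lambda(s)\ge c$. Let $t>0$ be small. Take a triple $(L',r',k')$ within $t^3$ of $(L,r,0)$ that satisfies \eqref{c1}--\eqref{c3} for some plan. Thin the plan by $1-t$ and add mass $t^2$ at such a pair. The new plan has
\[
\sqrt\chi\le(1-t)\sqrt{2\delta}+O(t^2)\le\sqrt{2\delta},\qquad D_Y-D_Z\ge ct^2-t^3>0.
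\]
The added atom raises $D_Z$ and lowers $G_Y,G_Z$ by at most $O(t^2)$, uniformly in $\lambda$ because $\lambda(s)\ge c$. So case~(a) applies to $(L'-O(t^2),\max\{D_Z,(1-t)r'\},0)$, which tends to $(L,r,0)$ as $t\to0$.
\end{proof}

\begin{theorem}\label{thm:con}
Every achievable triple belongs to $\cR$. Every triple achievable with deterministic encoders belongs to $\cR_{\rm det}$.
\end{theorem}

\begin{proof}
\setcounter{paragraph}{0}
Consider codes that achieve $(L,r,k)$. We pass to subsequences of blocklengths freely.

\paragraph{Choice of a common message}
For a given $j$, let $\cD_{i\kappa}$ be Bob's decoding set for $(i,j)$ under key $\kappa$, and let $\cD'$ be Willie's decoding set for $j$. By averaging, we can fix $j$ so that
\begin{equation}\label{small}
\frac1K\sum_\kappa\sum_{i=0}^{M_1}R_Y(\cD_{i\kappa})+R_Z(\cD')\le\frac{n^{O(1)}}{M_2}.
\end{equation}
Let $\bs=\bs_j$ have type $\lambda_n$. By~\eqref{sw1} and~\eqref{small},
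\begin{equation}\label{near}
\min\{I_Y(\lambda_n),I_Z(\lambda_n)\}\ge C-O(n^{-1/2}).
\end{equation}
We may therefore assume that $\lambda_n\to\lambda_\infty\in\Gamma$. Choose $\lambda^\circ\in\Gamma$ with maximal support. For small $t>0$, put
\[
\lambda=(1-t)\lambda_\infty+t\lambda^\circ,\qquad v=\sqrt n(\lambda_n-\lambda).
\]
Constants below may depend on $t$. We write $A\lesssim B$ if $\limsup_{t\to0}\limsup_n(A-B)\le0$.

If Bob is critical at $\lambda$, concavity forces $I_Y=C$ on the whole segment from $\lambda_\infty$ to $\lambda^\circ$. Strict concavity of entropy then makes his output law constant on the segment. So neither his criticality nor, when he is critical, $P_\lambda$ depends on $t$. The same holds for Willie.

Let $\sigma_Y^2,\sigma_Z^2$ be $V_Y,V_Z$ with the weights $\lambda(s)$ replaced by $\lambda_n(s)$. They differ from $V_Y,V_Z$ by amounts that vanish as $n\to\infty$ and then $t\to0$. Hence~\eqref{sw2} and~\eqref{small} give
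\begin{equation}\label{innocent}
L\lesssim B_Y,\qquad L\lesssim B_Z.
\end{equation}
If $r=0$, a plan with only idle atoms completes the proof. Assume from now on that $r>0$.

Let $\bX$ be the word sent for this $j$ with uniform $W_1\ge1$ and $\kappa$, and let $\lambda'_n$ be its expected type. By~\eqref{small}, some pair $(i,\kappa)$ with $i\ge1$ has $R_Y(\cD_{i\kappa})\le n^{O(1)}/(M_1M_2)$. Let $\mu_n$ be the type of a word that may be sent for this pair. By~\eqref{sw1}, the bound~\eqref{near} also holds for $\mu_n$. It holds for $\lambda'_n$ too, by Jensen's inequality and the concavity of mutual information. We may assume that $\mu_n\to\mu\in\Gamma$.

\paragraph{Covertness}
Let $n_s=n\lambda_n(s)$ and $h_s=n^{-1/2}\sum_{\ell:s_\ell=s}(P_{Z_\ell}-Q_s)$. Superadditivity and convexity of relative entropy give
\begin{equation}\label{cov}
\delta\ge\sum_{s:n_s>0}n_s\,\D{Q_s+\sqrt n\,h_s/n_s}{Q_s}.
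\end{equation}
By Pinsker's inequality, $\|h_s\|_1^2\le2\delta\lambda_n(s)$. A rare symbol has zero probability throughout $\Gamma$, so Lemma~\ref{lem:geo}(ii) and~\eqref{near} yield
\begin{equation}\label{hsmall}
h_s=O(1)\ \text{ for all }s,\qquad h_s=O(n^{-1/24})\ \text{ for rare }s.
\end{equation}
For the other symbols, $n_s\le n\lambda(s)/(1-2t)$ when $n$ is large. By convexity, each term of~\eqref{cov} is nonincreasing in $n_s$. Substituting this upper bound and expanding to second order gives
\begin{equation}\label{chi}
\sum_{s:\lambda(s)>0}\sum_z\frac{h_s(z)^2}{\lambda(s)Q_s(z)}\lesssim2\delta .
\end{equation}

\paragraph{Multi-letter bounds}
For the analysis, let $\bY$ be the output of the smoothed channel $\widetilde P_x=(1-n^{-2})P_x+n^{-2}/|\cY|$, independent of $\bZ$ given $\bX$. This increases Bob's error probabilities by at most $1/n$. The next lemma is proved in Appendix~\ref{app:var}.

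\begin{lemma}\label{lem:var}
Let $\pi$ be a distribution on words $\bx$ that have $P_{x_\ell}\ne P_{s_\ell}$ in at most $w$ positions. Under every product law on $\cY^n$, the function $f_\pi=\log\big(\sum_\bx\pi(\bx)\widetilde P_\bx/\widetilde P_\bs\big)$ has variance at most $4w\log^2(n^2|\cY|)$.
\end{lemma}

Let $T$ be the joint type of $(\bs,\bX)$, which takes $n^{O(1)}$ values, and let $\Theta=(W_1,\kappa,T)$. Let $w_Y(T)$ count the positions with $P_{X_\ell}\ne P_{s_\ell}$, and let $w_Z(T)$ count those with $Q_{X_\ell}\ne Q_{s_\ell}$. Write $w_Y,w_Z$ for their means, and put $\Delta=(1+\sqrt{w_Y})\log n$. We claim that
\begin{align}
\E\,\D{P_{\bZ|\Theta}}{Q_\bs}&\le\log(M_1K)+O(\log n),\label{m1}\\
\log M_1&\le\I(\Theta;\bY)+O(\Delta),\label{m2}\\
\log(M_1M_2)&\le\E\,\D{P_{\bY|\Theta}}{P_\lambda^{\otimes n}}+\sqrt n\,\sigma_Y\Phi^{-1}(\epsilon_Y+3t)+O(\Delta),\label{m3}\\
\log M_2&\le nC+\sqrt n\big(\ip vb+G_Z+\sigma_Z\Phi^{-1}(\epsilon_Z+t)\big)+O(\sqrt{w_Z}+\log n).\label{m4}
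\end{align}
Here~\eqref{m3} is claimed when Bob is critical and~\eqref{m4} when Willie is critical. Note that $G_Z$ depends only on $\lambda$ and $h$.

Inequality~\eqref{m1} holds because its left side is at most $\HH(\Theta)+\delta$.

For~\eqref{m2}, condition on $\Theta$ and apply Lemma~\ref{lem:cm} with $R=P_{\bY|T}$ and $\cD=\cD_{W_1\kappa}$. Then $F=f_\pi(\bY)-f_{\pi'}(\bY)$, where $\pi$ and $\pi'$ are the laws of $\bX$ given $\Theta$ and given $T$. By Lemma~\ref{lem:var} and Chebyshev's inequality, we may take $c=(1-\epsilon_Y)/2$ and $\tau=O(\sqrt{w_Y(T)}\log n)$. Each value of $\Theta$ has probability at most $1/(M_1K)$, and the decoding sets for one key are disjoint. Hence $\E\,P_{\bY|T}(\cD_{W_1\kappa})\le n^{O(1)}/M_1$. Averaging over $\Theta$ with Jensen's inequality gives $\log M_1\le\I(\Theta;\bY|T)+O(\Delta)$, which implies~\eqref{m2}.

For~\eqref{m3}, take $R=P_\lambda^{\otimes n}$ instead, so that
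\[
F=f_\pi(\bY)+\sum_\ell\log(\widetilde P_{s_\ell}/P_\lambda)(Y_\ell).
\]
Given $\bx$, couple $\bY$ coordinatewise with $\bY^\circ\sim P_\bs$, so that $\PP(Y_\ell\ne Y^\circ_\ell)\le n^{-2}$ wherever $P_{x_\ell}=P_{s_\ell}$. Let $F^\circ=\sum_\ell\log(P_{s_\ell}/P_\lambda)(Y^\circ_\ell)$, which has bounded terms and variance $n\sigma_Y^2$. Corresponding terms of the two sums differ by $O(\log n)$ in general, and by $O(n^{-2})$ when $Y_\ell=Y^\circ_\ell$. With Lemma~\ref{lem:var}, this gives $\Var(F-F^\circ)=O((1+w_Y(T))\log^2n)$.

Apply the quantile bound to $F^\circ$ at level $\epsilon_Y+3t$, and Chebyshev's inequality to $F-F^\circ$ with failure probability $t$. The hypothesis of Lemma~\ref{lem:cm} then holds with $c=t$ and
\[
\tau=\sqrt n\,\sigma_Y\Phi^{-1}(\epsilon_Y+3t)+O\big((1+\sqrt{w_Y(T)})\log n\big).
\]
By~\eqref{small}, $\E\,P_\lambda^{\otimes n}(\cD_{W_1\kappa})\le n^{O(1)}/(M_1M_2)$. Averaging proves~\eqref{m3}.

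For~\eqref{m4}, let $\Sigma=\log(Q_\bs/Q_\lambda^{\otimes n})(\bZ)$, whose mean is $nC+\sqrt n(\ip vb+G_Z)$. Covertness implies that $Q_{X_\ell}\ll Q_{s_\ell}$. Given $\bX$, therefore, $\Sigma$ is a sum of independent bounded terms. Its conditional law depends only on $T$, and its standard deviation is $\sqrt n\,\sigma_Z+O(\sqrt{w_Z(T)})$. Let $\tau_T$ be the threshold given by the quantile bound at level $\epsilon_Z+t$. The set $\cD'\cap\{\Sigma\le\tau_T\}$ has probability at least $t$ given $T$, and at most $e^{\tau_T}R_Z(\cD')$ under $Q_\bs$. By data processing,
\[
-\log R_Z(\cD')-\tau_T\le\big(\D{P_{\bZ|T}}{Q_\bs}+\log2\big)/t .
\]
The right side has mean at most $(\delta+\HH(T)+\log2)/t=O(\log n)$. Together with~\eqref{small}, this proves~\eqref{m4}.

\paragraph{Construction of a plan}
Let $U_\ell=(\Theta,Y_1^{\ell-1},Z_{\ell+1}^n)$, and let $p_\ell$ be the conditional law of $X_\ell$ given $U_\ell$. Define $\nu$ as $n^{-1/2}$ times the sum over $\ell$ of the laws of $(s_\ell,p_\ell)$. Then $(\lambda,v,\nu)$ is a plan, and its vectors $h_s$ are those defined above. It is pure if the encoder is deterministic.

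The sum identity~\cite{CK} states that
\[
\Xi:=\sum_\ell\I(Z_{\ell+1}^n;Y_\ell|\Theta,Y_1^{\ell-1})=\sum_\ell\I(Y_1^{\ell-1};Z_\ell|\Theta,Z_{\ell+1}^n).
\]
Consequently, $\sum_\ell\HH(Y_\ell|U_\ell)=\HH(\bY|\Theta)-\Xi$ and $\sum_\ell\HH(Z_\ell|U_\ell)=\HH(\bZ|\Theta)-\Xi$. Given $U_\ell$, the two outputs have laws $\widetilde P_{p_\ell}$ and $Q_{p_\ell}$. It follows that
\begin{align*}
\E\,\D{P_{\bZ|\Theta}}{Q_\bs}+\Xi&=\sqrt n\,D_Z,\\
\I(\Theta;\bY)+\Xi&\le\sum_\ell\I(U_\ell;Y_\ell)\le\sqrt n\,D_Y,\\
\E\,\D{P_{\bY|\Theta}}{P_\lambda^{\otimes n}}+\Xi&=nC+\sqrt n(\ip va+G_Y)+o(1).
\end{align*}
The second line uses data processing to remove the smoothing. In the third, which applies when Bob is critical, smoothing changes each term by $O(n^{-2}\log n)$.

Put $r'=(\log M_1+\Xi)/\sqrt n\ge r-o(1)$. Then \eqref{m1}--\eqref{m3} become
\begin{equation}\label{single}
\begin{gathered}
D_Z\le r'+k+o(1),\qquad r'\le D_Y+O(\Delta/\sqrt n),\\
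L+r'\le\ip va+G_Y+\sigma_Y\Phi^{-1}(\epsilon_Y+3t)+O(\Delta/\sqrt n)+o(1).
\end{gathered}
\end{equation}
Define $J_Y=\int I_Y(p)\,d\nu$ and $J_Z=\int\sum_xp(x)\D{Q_x}{Q_s}\,d\nu$. For the respective critical receivers, the definitions give
\begin{equation}\label{ident}
\ip va+G_Y=\sqrt n(\ip{\lambda'_n}a-C)-J_Y,\qquad \ip vb+G_Z=\sqrt n(\ip{\lambda'_n}b-C)-J_Z.
\end{equation}
If Willie is critical, then $\ip vb\ge-O(1)$ by~\eqref{near} and $G_Z=O(1)$ by~\eqref{hsmall}. Hence
\begin{equation}\label{jz}
J_Z\le\sqrt n(\ip{\lambda'_n}b-C)+O(1).
\end{equation}

\paragraph{Codes that alter few symbols}
Suppose that $w_Y\le n^{3/4}$ along a subsequence, so that $\Delta=o(\sqrt n)$. If Willie is not critical, then $L\lesssim B_Z+G_Z$ holds trivially. If he is critical and $w_Z\le n^{3/4}$, it follows from~\eqref{m4}.

In the remaining situation $J_Z\ge cn^{1/4}$, so~\eqref{jz} gives $\ip{\lambda'_n}b-C\ge cn^{-1/4}$. We add $n^{3/8}(\lambda'_n-\lambda)$ to $v$ and pad. This sends $B_Z$ to infinity, and again $L\lesssim B_Z+G_Z$. If Bob is critical, $B_Y$ drops by at most $o(1)$, because $\ip{\lambda'_n}a\ge I_Y(\lambda'_n)\ge C-O(n^{-1/2})$.

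By~\eqref{hsmall} we may now apply Lemma~\ref{lem:repair}. In view of \eqref{innocent}, \eqref{chi} and~\eqref{single}, the resulting plans satisfy
\[
\chi\lesssim2\delta,\qquad D_Z-k\lesssim r'\lesssim D_Y,\qquad L\lesssim\min\{B_Y,B_Z,B_Y+G_Y-r',B_Z+G_Z\}.
\]
So for each $\zeta\in(0,r/2)$ there is a plan with $\chi\le2(\delta+\zeta)$ for which $(L-\zeta,r'-\zeta,k+2\zeta)$ satisfies~\eqref{c2} and~\eqref{c3}, with $r'\ge r-\zeta$. Thin this plan by $\min\{\delta/(\delta+\zeta),\,r/(r'-\zeta)\}$. Letting $\zeta\to0$ shows that $(L,r,k)\in\cR$.

\paragraph{Codes that alter many symbols}
Suppose instead that $w_Y>n^{3/4}$ for all large $n$, and fix $t$. The error terms in~\eqref{single} need not vanish, but they are $O(\log n)$. We show that a small multiple of $\nu$ then gives unbounded $D_Y$ at vanishing cost.

Combining \eqref{single}--\eqref{jz} with Lemma~\ref{lem:geo}(i) gives
\[
\alpha(r'+J_Y)+(1-\alpha)J_Z=O(\log n).
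\]
If $\alpha>0$, this and~\eqref{single} imply that
\begin{equation}\label{cheap}
J_Y+D_Z=O(\log n).
\end{equation}
If $\alpha=0$, split each atom $(s,p)$ into the atoms $(s,e_x)$ in proportions $p(x)$. This preserves $h$ and makes $J_Y=0$ and $D_Z=J_Z$, so~\eqref{cheap} holds again.

Let $\theta=n^{-1/8}$. Consider the plan with base distribution $\mu$, vector
\[
v^*=\sqrt n\big((1-2\theta)\mu_n+2\theta\lambda_n-\mu\big),
\]
and measure $\theta\nu$, padded. Stars mark its quantities, and rarity and criticality now refer to $\mu$. We have $h^*=O(\theta)$, $G_Z^*=o(1)$ and $D_Z^*=o(1)$.

Suppose that Bob is critical at $\mu$, and write $A(p)=\sqrt n(\ip p{a^*}-C)$. The choice of $\mu_n$ and~\eqref{sw2} give
\[
A(\mu_n)+\sqrt{V_Y^*}\,\Phi^{-1}(\epsilon_Y)\ge L+r-o(1).
\]
Both $A(\lambda_n)$ and $A(\lambda'_n)$ are bounded below, by~\eqref{near}. As in~\eqref{ident},
\begin{align*}
\ip{v^*}{a^*}&=(1-2\theta)A(\mu_n)+2\theta A(\lambda_n),\\
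\ip{v^*}{a^*}+G_Y^*&=(1-2\theta)A(\mu_n)+\theta A(\lambda_n)+\theta A(\lambda'_n)-\theta J_Y.
\end{align*}
Hence $B_Y^*$ and $B_Y^*+G_Y^*$ are both at least $L+r-o(1)$. Willie also decodes $j$ from the word of type $\mu_n$, so the same argument gives $B_Z^*\ge L-o(1)$.

It remains to bound $D_Y^*$. For each rare $s$, the padding has at least as much mass as $\theta\nu_s$. We can therefore pair each atom with an equal idle mass. Pinsker's inequality gives $\D{P_p}{R}+\D{P_s}{R}\ge\frac14\|P_p-P_s\|_1^2$ for every $R$, and it applies directly to the symbols that are not rare. Thus
\[
D_Y^*\ge\frac\theta4\int\|P_p-P_s\|_1^2\,d\nu.
\]
Pinsker's inequality also gives
\[
\sum_xp(x)\|P_x-P_s\|_1^2\le2\|P_p-P_s\|_1^2+4I_Y(p).
\]
The left side integrates to at least $cw_Y/\sqrt n\ge cn^{1/4}$. With~\eqref{cheap}, we conclude that $D_Y^*\to\infty$.

After an application of Lemma~\ref{lem:repair}, we also have $\chi^*\to0$. The triple $(L-o(1),r,k)$ then satisfies \eqref{c1}--\eqref{c3}, so $(L,r,k)\in\cR$. Every modification in the proof preserves purity, which gives the statement for deterministic encoders.
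\end{proof}

\begin{remark}
Under the assumptions of~\cite{AB}, $\cX=\{0,1\}$ and $\Gamma$ consists of one distribution $\Lambda$, with $\Lambda(1)=\lambda^*$. Take $v=0$, and place masses $m(1-\lambda^*)$ at $(0,e_1)$ and $m\lambda^*\gamma$ at $(1,e_0)$. Choosing $m$ so that $\chi=2\delta$ gives
\[
\frac{D_Y}{\sqrt\delta}=\frac{\sqrt2\big((1-\lambda^*)\D{P_1}{P_0}+\lambda^*\gamma\D{P_0}{P_1}\big)}{\sqrt{(1-\lambda^*)\chi_2(Q_1\|Q_0)+\lambda^*\gamma^2\chi_2(Q_0\|Q_1)}}.
\]
This is the throughput in~\cite[Theorem~1]{AB}, and $D_Z<D_Y$ is the hypothesis of that theorem. Let $\epsilon_Y,\epsilon_Z,\delta$ tend to zero slowly. Theorem~\ref{thm:ach}(a) recovers this throughput for every $\gamma$ that satisfies the hypothesis, now with $\log M_2\ge nC-\omega_n\sqrt n$ for any prescribed $\omega_n\to\infty$.

For pure plans on these channels, $G_Z=-D_Z$. If $I_Y(\Lambda)>C$, condition~\eqref{c3} therefore reduces to $L\le\sqrt{V_Z}\,\Phi^{-1}(\epsilon_Z)-D_Z$.
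\end{remark}

\begin{example}\label{ex:bsc}
Let Bob and Willie have binary symmetric channels (BSCs) with crossover probabilities $0<p_B<p_W<1/2$, and put $d(p)=(1-2p)\log\frac{1-p}p$. If $m=\int(1-p(s))\,d\nu$, then $D_Y\le m\,d(p_B)$, $G_Z=-m\,d(p_W)$ and $\chi\ge m^2\chi_2(Q_1\|Q_0)$. The symmetric pure plan attains equality throughout. For every $k\ge0$, and also without a key, the region is
\[
r\le\frac{\sqrt{2\delta p_W(1-p_W)}}{1-2p_W}\,d(p_B),\qquad L+\frac{d(p_W)}{d(p_B)}\,r\le\sqrt{V_Z}\,\Phi^{-1}(\epsilon_Z).
\]
Each covert nat costs exactly $d(p_W)/d(p_B)$ common nats. At the largest $r$, the best $L$ is $\sqrt{V_Z}\,(\Phi^{-1}(\epsilon_Z)-\sqrt{2\delta})$.
\end{example}

\begin{example}
Add to Example~\ref{ex:bsc} an input $\star$ that produces a uniform bit at both receivers. This symbol is rare, and it is redundant in the sense of~\cite{Wang}. Take $v_\star=m$, and place mass $m/2$ at each of $(\star,e_0)$ and $(\star,e_1)$. Then $\chi=0$, $D_Z=mC$ and $D_Y=mC_B$, where $C_B>C$ is Bob's capacity. For all $m,\delta>0$, the point
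\[
r=mC_B,\qquad L=\sqrt{V_Z}\,\Phi^{-1}(\epsilon_Z)-mC
\]
is achievable without a key. Requiring only that the common rate tend to $C$ would thus leave the covert throughput unbounded.
\end{example}

\begin{example}
Let Willie observe an erasure with probability $1/2$, and otherwise the output of a BSC$(0.01)$. Let Bob observe a BSC$(0.1)$ with probability $0.99$ and a BSC$(10^{-4})$ otherwise, and let him know which. Both channels are symmetric and satisfy the standing assumptions of~\cite{AB}. Since $\D{P_1}{P_0}\approx1.83$ is smaller than $\D{Q_1}{Q_0}\approx2.25$, deterministic keyless encoders have $r=0$.

However, $\chi_2(P_1\|P_0)\approx107$ exceeds $\chi_2(Q_1\|Q_0)\approx48.5$. So condition~(b) holds with $s=0$ and $p=(1-q)e_0+qe_1$ for small $q>0$. Private randomness gives $r>0$ without any key.
\end{example}

\begin{remark}
Theorem~\ref{thm:con} uses the maximal error criterion, and we make no converse claim for a fixed average error probability. For points of $\cR$ with $k=0$ that fall under neither (a) nor (b), we have shown only that $o(\sqrt n)$ nats of key suffice.
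\end{remark}

\appendices
\section{Proof of Lemma~\ref{lem:geo}}\label{app:geo}
For $\beta\in[0,1]$, let $I_\beta=\beta I_Y+(1-\beta)I_Z$. Suppose that $\lambda$ maximizes $I_\beta$ over a polytope $\Pi$ of input distributions, and put
\[
\Psi(\mu)=\sum_x\mu(x)\big(\beta\D{P_x}{P_\lambda}+(1-\beta)\D{Q_x}{Q_\lambda}\big).
\]
The derivative of $I_\beta$ at $\lambda$ in the direction of $\mu$ is $\Psi(\mu)-I_\beta(\lambda)$. Hence $\Psi\le I_\beta(\lambda)$ on $\Pi$. For $\mu\in\Pi$ we have
\[
I_\beta(\lambda)-I_\beta(\mu)=\big(I_\beta(\lambda)-\Psi(\mu)\big)+\beta\D{P_\mu}{P_\lambda}+(1-\beta)\D{Q_\mu}{Q_\lambda}.
\]
All three terms are nonnegative, and each vanishes under linear conditions on $\mu$. So the maximizers form a polytope $\Pi'$. Pinsker's inequality and Hoffman's bound give
\begin{equation}\label{growth}
\operatorname{dist}(\mu,\Pi')=O\Big(\sqrt{I_\beta(\lambda)-I_\beta(\mu)}\Big).
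\end{equation}

By the minimax theorem, there is $\alpha$ with $\max I_\alpha=C$. Every $\lambda\in\Gamma$ attains this maximum, so each mutual information with positive weight equals $C$. The inequality $\Psi(e_x)\le C$ is the bound in~(i). Its finiteness for all $x$ gives the required full support.

For~(ii), let $\Pi'$ be the set of maximizers of $I_\alpha$. By~\eqref{growth}, $\mu$ is within $O(\sqrt\eta)$ of some $\mu'\in\Pi'$. Mutual information is H\"older continuous with exponent $2/3$, so $I_Y(\mu')$ and $I_Z(\mu')$ are at least $C-O(\eta^{1/3})$.

If $0<\alpha<1$, then $I_Y$ is affine on $\Pi'$, $\Gamma=\Pi'\cap\{I_Y=C\}$ and $|I_Y(\mu')-C|=O(\eta^{1/3})$. Hoffman's bound completes this case.

If $\alpha=1$, then $\Gamma=\Pi'\cap\{I_Z\ge C\}$. When $\max_{\Pi'}I_Z>C$, moving $\mu'$ a fraction $O(\eta^{1/3})$ of the way to a maximizer reaches $\Gamma$, by concavity. Otherwise $\Gamma$ is the set of maximizers of $I_Z$ on $\Pi'$, and~\eqref{growth} with $\beta=0$ gives distance $O(\eta^{1/6})$. The case $\alpha=0$ is symmetric.

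\section{Proof of Lemma~\ref{lem:repair}}\label{app:repair}
Fix a rare $s$ with $v_s>0$, and let $m(x)=\int p(x)\,d\nu_s$ for $x\ne s$. The polyhedron
\[
\Big\{m':0\le m'\le m,\ \sum_{x\ne s}m'(x)(Q_x-Q_s)=0\Big\}
\]
contains $0$. By Hoffman's bound, it contains a point $m'$ with $\|m-m'\|_1=O(\|h_s\|_1)=O(n^{-c})$.

Let $U\sim\nu_s/v_s$ and $X\sim U$. Whenever $X=x\ne s$, replace $X$ by $s$ with probability $1-m'(x)/m(x)$. If the plan is pure, replace $U$ by $e_s$ at the same time. Define the new $\nu_s$ as $v_s$ times the law of the new conditional distribution of $X$ given $U$. It has $h_s=0$.

The joint law of $(U,X)$ has moved by some $\rho\le1$ in variational distance, with $v_s\rho=O(n^{-c})$. The contribution of $s$ to each of $D_Y,D_Z,G_Y,G_Z$ is $v_s$ times a combination of $\HH(Y)$, $\HH(Y|U)$, $\HH(Z|U)$ and expectations of bounded functions. These move by $O(\rho\log(e/\rho))$, uniformly in the alphabet of $U$~\cite{AF}. Since $v_s\le n$, the total change is $O(n^{-c}\log n)$.

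\section{Proof of Lemma~\ref{lem:rel}}\label{app:rel}
Let $(\bu,\bx)$ be typical and let $\bY\sim P_\bx$. Call position $\ell$ \emph{active} if $(s_\ell,u_\ell)$ is an atom of $\nu$. There are $O(\sqrt n)$ active positions. All estimates below are uniform over typical pairs.

Consider first $\log(P_\bu/\overline P_\bs)(\bY)$. An inactive term is $O(n^{-1/2})$ and has nonnegative mean, while an active term is $O(\log n)$. So the variance is $O(\sqrt n\log^2n)$. The factor of $\overline P_\bs$ at symbol $s$ converges to $P_s^\circ$. By typicality and lower semicontinuity, the mean divided by $\sqrt n$ has limit inferior at least $D_Y>r$. Hence $P_\bu(\bY)>gM_1\overline P_\bs(\bY)$ with probability tending to one.

Next consider $\log(P_\bu/R_Y)(\bY)$, and let $\widehat P$ be the type of $\bY$. If Bob is critical, then
\[
\log(P_\bu/R_Y)(\bY)=\log(P_\bu/P_\lambda^{\otimes n})(\bY)-n\D{\widehat P}{P_\lambda}.
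\]
The subtracted term is at most $n\chi_2(\widehat P\|P_\lambda)$. This has bounded mean, because $\widehat P-P_\lambda$ has mean and standard deviation $O(n^{-1/2})$. The first term is a sum of independent bounded variables with mean $nC+\sqrt n(\ip va+G_Y)+O(n^{1/3})$ and variance $nV_Y+O(\sqrt n)$. Since $L+r<B_Y+G_Y$, the probability that $\log(P_\bu/R_Y)(\bY)\le\log(gM_1M_2)$ has a limit smaller than $\epsilon_Y$. This follows from the Berry--Esseen theorem if $V_Y>0$ and from Chebyshev's inequality if $V_Y=0$.

If Bob is not critical, write $\log(P_\bu/R_Y)(\bY)=\log P_\bu(\bY)+n\HH(\widehat P)$. Up to an error that is $O(\sqrt n)$ in probability, this equals
\[
nI_Y(\lambda)+\sum_{y:P_\lambda(y)=0}n\widehat P(y)\log\frac1{\widehat P(y)}.
\]
Every output in the sum can be produced by a rare symbol, and that symbol has positive idle mass. Such an output therefore occurs on the order of $\sqrt n$ times and contributes at least $c\sqrt n\log n$, with probability tending to one. Either the sum is nonempty or $I_Y(\lambda)>C$. In both cases the threshold is exceeded with probability tending to one.

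The same argument applies to $\log(Q_\bs/R_Z)(\bZ)$ under $Q_\bx$, with $\ip vb+G_Z$ and $V_Z$ in place of $\ip va+G_Y$ and $V_Y$. Its terms are bounded because $Q_{x_\ell}\ll Q_{s_\ell}$. It also applies to both tests of the innocent word, with $G_Y$ and $G_Z$ omitted. The other three strict inequalities in~\eqref{c3} complete the proof.

\section{Proof of Lemma~\ref{lem:var}}\label{app:var}
Every entry of the smoothed channel is at least $\eta=n^{-2}/|\cY|$. Let $\pi(\cdot|\by)$ be the posterior law of the input, and let $q_\ell(\by)$ be the posterior probability that $P_{x_\ell}\ne P_{s_\ell}$. Then $\sum_\ell q_\ell(\by)\le w$. If $\by'$ differs from $\by$ only in position $\ell$, then
\[
f_\pi(\by')-f_\pi(\by)=\log\sum_\bx\pi(\bx|\by)\,\frac{\widetilde P_{x_\ell}(y'_\ell)\,\widetilde P_{s_\ell}(y_\ell)}{\widetilde P_{x_\ell}(y_\ell)\,\widetilde P_{s_\ell}(y'_\ell)}.
\]
The fraction equals one when $P_{x_\ell}=P_{s_\ell}$ and is at least $\eta^2$ otherwise. By Jensen's inequality,
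\[
f_\pi(\by)-f_\pi(\by')\le2q_\ell(\by)\log(1/\eta).
\]
Let $\bY$ have any product law, and let $\bY^{(\ell)}$ be $\bY$ with coordinate $\ell$ resampled independently. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} gives
\[
\Var f_\pi(\bY)\le\sum_\ell\E\big(f_\pi(\bY)-f_\pi(\bY^{(\ell)})\big)_+^2\le4\log^2(1/\eta)\,\E\sum_\ell q_\ell(\bY)^2\le4w\log^2(1/\eta).
\]

\begin{thebibliography}{99}
\bibitem{AF} R. Alicki and M. Fannes, ``Continuity of quantum conditional information,'' \emph{J. Phys. A}, vol.~37, no.~5, 2004.
\bibitem{AB} K. S. K. Arumugam and M. R. Bloch, ``Embedding covert information in broadcast communications,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~14, no.~10, 2019; arXiv:1808.09556.
\bibitem{Bash} B. A. Bash, D. Goeckel, and D. Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
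\bibitem{Bloch} M. R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BSW1} A. Bounhar, M. Sarkiss, and M. Wigger, ``Mixing a covert and a non-covert user,'' in \emph{Proc. IEEE ISIT}, 2023; arXiv:2305.06268.
\bibitem{BSW2} A. Bounhar, M. Sarkiss, and M. Wigger, ``Whispering secrets in a crowd: Leveraging non-covert users for covert communications,'' arXiv:2408.12962, 2024.
\bibitem{CC} L. Chen and D. Cao, ``Second-order detectability of local channel perturbations with random codebooks,'' arXiv:2612.05113, 2026.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.
\bibitem{Cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
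\bibitem{Hoffman} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol.~49, no.~4, 1952.
\bibitem{KPW} D. Kibloff, S. M. Perlaza, and L. Wang, ``Embedding covert information on a given broadcast code,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{Pol} Y. Polyanskiy, ``On dispersion of compound DMCs,'' in \emph{Proc. Allerton Conf.}, 2013.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\bibitem{PV} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.
\bibitem{SW} Y. Steinberg and M. Wigger, ``Covert capacity of degraded broadcast channels,'' arXiv:2605.09353, 2026.
\bibitem{Tahmasbi} M. Tahmasbi and M. R. Bloch, ``First- and second-order asymptotics in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.
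\bibitem{Wang} L. Wang, G. W. Wornell, and L. Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\end{thebibliography}
\end{document}
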